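\documentclass{amsart}

\usepackage{amssymb,amsmath,amsfonts}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[The Lyapunov spectrum of singular SDDE]{A Weyl law and simplicity for the Lyapunov spectrum of singular stochastic delay differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

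\begin{abstract}
Ghani Varzaneh, Riedel and Scheutzow showed that linear stochastic equations with a discrete delay in the noise have a Lyapunov spectrum. We prove that the $k$-th exponent is always at most $-\frac12\log k+O(1)$, and that this bound is attained if the delayed noise coefficients have no common kernel. Under explicit algebraic conditions, every exponent is simple and the volume spanned by any $k$ linearly independent initial conditions grows at the maximal rate. In particular, we prove the conjecture of these authors for $dy_t=y_{t-1}\,dB_t$.
\end{abstract}

\maketitle

\section*{Introduction}

A linear stochastic delay differential equation (SDDE) in $\R^d$ with one discrete delay can be written, after rescaling time, as the It\^o equation
\begin{align}\label{eq:sdde}
 dy_t=\sum_{j=0}^m (A_jy_t+C_jy_{t-1})\,dB^j_t .
\end{align}
Here $A_j,C_j\in\R^{d\times d}$, $(B^1,\dots,B^m)$ is a Brownian motion and $B^0_t=t$. If the delay enters the noise, the equation is called \emph{singular}. The basic example is
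\begin{align}\label{eq:example}
 dy_t=y_{t-1}\,dB_t ,
\end{align}
whose solution has no version that is continuous in the initial path \cite{Moh86}. The multiplicative ergodic theory for regular equations \cite{MS96} is therefore not available.

Ghani Varzaneh, Riedel and Scheutzow \cite{GRS22} overcame this difficulty by letting the state space depend on the noise. Their main theorem says that a linear SDDE generates a compact cocycle on a field of spaces of controlled paths, and that this cocycle has Lyapunov exponents $\lambda_1\ge\lambda_2\ge\cdots$ in $[-\infty,\infty)$ which tend to $-\infty$. An Oseledets splitting, invariant manifolds, and extensions to unbounded drifts and fractional noise were added in \cite{GR23,GR21,GR24}. These general results do not say how many exponents are finite, how fast they decay, what their multiplicities are, or which of them govern the It\^o solutions with prescribed initial paths.

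More is known about the first exponent of \eqref{eq:example}. Mohammed and Scheutzow \cite{MS97} bounded the growth rate of a single solution from below, and Scheutzow \cite{Sch13} proved that this rate is the same for all nonzero initial paths. It was identified with $\lambda_1$ in \cite[Theorem 6.1]{GRS22}. In \cite[Remark 6.3]{GRS22} it is conjectured that the volume spanned by any $k$ linearly independent solutions grows at the rate $\lambda_1+\dots+\lambda_k$. For linear equations driven by the stochastic Navier--Stokes flow, finiteness of the top exponent and uniqueness of the projective stationary measure were obtained recently \cite{HPRY24,LLL26,PR26}, and \cite{PR26} shows that every nonzero initial condition realises the top exponent. We know of no corresponding result for the higher exponents of a singular SDDE, not even of a proof that $\lambda_2>-\infty$ for \eqref{eq:example}.

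We treat the whole spectrum of the system \eqref{eq:sdde}, using the following conditions.
\begin{itemize}
 \item[(N1)] $\ker C_1\cap\dots\cap\ker C_m=\{0\}$.
 \item[(N2)] For some $L\ge1$, the products $C_{j_1}\cdots C_{j_L}$ with $1\le j_i\le m$ span $\R^{d\times d}$.
 \item[(N3)] There are no $z\in\mathbb C$ and $x\in\mathbb C^d\setminus\{0\}$ with $(A_0+e^{-z}C_0)x=zx$ and $(A_j+e^{-z}C_j)x=0$ for all $1\le j\le m$.
\end{itemize}
Condition (N2) implies (N1), and for $d=1$ both just mean that the equation is singular. Condition (N3) excludes deterministic solutions $e^{zt}x$. All three hold for \eqref{eq:example} and, if $m\ge2$, for Lebesgue almost all coefficients. Here is a short form of our main result, Theorem \ref{thm:main}.

\begin{theorem*}
Every equation \eqref{eq:sdde} satisfies $\lambda_k\le-\frac12\log k+O(1)$. Under \textup{(N1)}, all exponents are finite and
\[
 \lambda_k=-\tfrac12\log k+O(1).
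\]
Under \textup{(N2)} and \textup{(N3)}, we have $\lambda_1>\lambda_2>\cdots$, and the volume spanned by the solutions with any $k$ linearly independent initial conditions almost surely grows at the rate $\lambda_1+\dots+\lambda_k$.
\end{theorem*}

For deterministic equations such as $\dot y_t=y_{t-1}$, the exponents behave like $-\log k$, cf.\ \cite{Far82}. The factor $\frac12$ appears because the noise on an interval of length $1/k$ has size $k^{-1/2}$.

For the lower bound, we evaluate $k$ solutions at $k$ times and follow the expected logarithm of the resulting determinants while moving one time after another. This is inspired by the work of Mallet-Paret and Nussbaum \cite{MN13} on exterior powers of scalar delay equations with feedback of one sign. White noise has no sign, and we replace positivity by a small ball estimate. For products of random matrices, simplicity goes back to \cite{GuR85,GM89}. We use instead Ledrappier's invariance principle \cite{Led86} in both directions of time, as is done in \cite{BGV03,AV10}. A multiple exponent then forces a certain finite matrix to map a measure determined by the past to a measure determined by the future. An argument of H\"ormander type shows that the noise in between moves this matrix in every direction, which gives a contradiction.

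Section \ref{sec:basic} recalls the cocycle and relates it to It\^o solutions. The two bounds on the exponents are proved in Section \ref{sec:volume}. In Section \ref{sec:coord} we reduce the cocycle to matrices, and in Section \ref{sec:nondeg} we study their dependence on the noise. Section \ref{sec:main} contains the main theorem, and Section \ref{sec:examples} returns to \eqref{eq:example} and discusses the hypotheses.

\subsection*{Preliminaries and notation}

\begin{itemize}
 \item $(\Omega,\F,\P)$ is the completed two-sided Wiener space and $\theta$ is the Wiener shift by one unit of time. We write $B_{s,t}=B_t-B_s$. The $\sigma$-algebra $\F_s^t$ is generated by the null sets and the increments of $B$ in $[s,t]$, and $\F_t:=\F_{-\infty}^t$. Constants $c$ may change from line to line. They depend only on the coefficients unless indicated otherwise.

 \item We set $\sigma_j(y)_t:=A_jy_t+C_jy_{t-1}$. The Hilbert space $H:=\R^d\times L^2([-1,0],\R^d)$ is the space $M_2$ of \cite{GRS22}, and $y_{[t]}:=(y_t,y_{t+\cdot})\in H$ is the segment of $y$ at time $t$.

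 \item A \emph{solution from time $s$} is a process $y$ with $\F_s$-measurable segment $y_{[s]}\in H$ which is continuous and adapted and solves \eqref{eq:sdde} on $[s,\infty)$. It exists and is unique for every such segment. Linear combinations of solutions with $\F_s$-measurable coefficients are solutions. Conditionally on $\F_s$, the initial segment may be treated as deterministic. Matrix-valued solutions are understood column by column.

 \item For vectors in a normed space and a bounded linear map $\psi$, we set
 \[
  \Vol(x_1,\dots,x_k):=\prod_{i=1}^k\dist\big(x_i,\operatorname{span}(x_1,\dots,x_{i-1})\big),\qquad
  D_k(\psi):=\sup_{\|x_i\|=1}\Vol(\psi x_1,\dots,\psi x_k).
 \]
 In a Hilbert space, $\Vol(x_1,\dots,x_k)=\|x_1\wedge\dots\wedge x_k\|$.
\end{itemize}

\section{Basic properties of the solution cocycle}\label{sec:basic}

We first state the known results on which we rely. Let $X=(B^0,\dots,B^m)$, enhanced with its It\^o iterated integrals, and fix $1/3<\alpha<\beta<\gamma<1/2$ admissible in \cite[Theorem 5.1]{GRS22}. For a pair $(\xi,\xi')$ of paths on $[-1,0]$, put $\xi^\#_{s,t}:=\xi_t-\xi_s-\xi'_sX_{s,t}(\omega)$ and
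\[
 \|\xi\|:=|\xi_{-1}|+|\xi'_{-1}|+\|\xi'\|_\alpha+\|\xi^\#\|_{2\alpha},
\]
where the last two terms are H\"older seminorms. The Banach space $E_\omega$ is the closure, in this norm, of the pairs for which the same expression with $\beta$ in place of $\alpha$ is finite. A section $\xi(\omega)\in E_\omega$ is called $\mathcal G$-measurable if all $\xi_t$ and $\xi'_t$ are. If $\F_{-1}^0\subset\mathcal G$, its norm is then $\mathcal G$-measurable. For a solution $y$ and an integer $n$, we write
\[
 \hat y_n:=\big(y_{n+t},\,(\sigma_j(y)_{n+t})_j\big)_{t\in[-1,0]}.
\]

\begin{theorem}[Ghani Varzaneh, Riedel, Scheutzow]\label{thm:met}
The following statements hold almost surely.
\begin{itemize}
 \item[(i)] A countable family $\Delta_0$ of $\F^0_{-1}$-measurable sections is dense in $E_\omega$. There is a compact linear cocycle $\varphi^n_\omega\colon E_\omega\to E_{\theta^n\omega}$ with $\log^+\|\varphi^1\|\in L^1$. For each $\F_0$-measurable section $\xi$, the solution $y$ from time $0$ with initial path $\xi$ satisfies $\hat y_n=\varphi^n_\omega\xi$ for $n\ge1$, outside a null set depending on $\xi$.
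 \item[(ii)] The limits $\Lambda_k:=\lim\frac1n\log D_k(\varphi^n_\omega)=\lim\frac1n\E\log D_k(\varphi^n)$ exist in $[-\infty,\infty)$. We have $\Lambda_k=\lambda_1+\dots+\lambda_k$ for a nonincreasing sequence $\lambda_k\to-\infty$.
 \item[(iii)] Call $K\ge1$ a \emph{gap} if $\lambda_K>\lambda_{K+1}$. For a gap $K$, the space
 \[
  F_K(\omega):=\big\{\xi\in E_\omega:\ \limsup\tfrac1n\log\|\varphi^n_\omega\xi\|\le\lambda_{K+1}\big\}
 \]
 is closed and has codimension $K$. If $\xi^1,\dots,\xi^K$ span a complement of it, then $\frac1n\log\Vol(\varphi^n_\omega\xi^1,\dots,\varphi^n_\omega\xi^K)\to\Lambda_K$.
 \item[(iv)] There are complements $U_K(\omega)$ of $F_K(\omega)$, increasing in $K$, with $\varphi^1_\omega U_K(\omega)=U_K(\theta\omega)$. The preimages $\xi^{(n)}\in U_K(\theta^{-n}\omega)$ of any $\xi\in U_K(\omega)$ satisfy $\limsup\frac1n\log\|\xi^{(n)}\|\le-\lambda_K$. Moreover,
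 \[
  \lim\tfrac1n\log\big\|\varphi^n_\omega|_{F_K(\omega)}\big\|=\lim\tfrac1n\log\big\|\varphi^n_{\theta^{-n}\omega}|_{F_K(\theta^{-n}\omega)}\big\|=\lambda_{K+1}.
 \]
\end{itemize}
\end{theorem}

Parts (i)--(iii) are contained in \cite[Propositions 2.3 and 3.15, Theorems 4.17 and 5.1]{GRS22}, the second limit in (ii) being part of Kingman's theorem. Part (iv) is proved in \cite[Section 1]{GR23}. The additional hypothesis made there, measurability of $\|\varphi^{l}_{\theta^n\omega}(\varphi^n_\omega g(\omega)-\tilde g(\theta^n\omega))\|$ for the sections $g,\tilde g$ defining the field, follows from (i).

The next two lemmas allow us to pass between $E_\omega$ and $H$. They adapt the proof of \cite[Theorem 6.1]{GRS22}; see also \cite{BP23}.

\begin{lemma}\label{lem:smooth}
Let $y$ be a solution from time $s$, and let $n\in[s+3,s+T]$ be an integer. Then $\hat y_n\in E_{\theta^n\omega}$ almost surely, and $\E[\|\hat y_n\|^2\,|\,\F_s]\le c_T\|y_{[s]}\|_H^2$.
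\end{lemma}

\begin{proof}
We may assume that $y_{[s]}$ is a deterministic unit vector. Let $p\ge2$. The Burkholder--Davis--Gundy and Gronwall inequalities bound $\sup_{[s,s+T]}|y|$ in $L^p$. Hence $\sigma_j(y)$ is bounded in $L^p$ on $[s+1,s+T]$, and there $\|y_t-y_u\|_{L^p}\le c_{p,T}|t-u|^{1/2}$. The increments of $\sigma_j(y)$ therefore obey the same bound on $[s+2,s+T]$. On that interval, the remainder
\[
 y^\#_{u,t}=\sum_j\int_u^t\big(\sigma_j(y)_v-\sigma_j(y)_u\big)\,dB^j_v
\]
has $L^p$-norm at most $c_{p,T}|t-u|$. For large $p$, the Garsia--Rodemich--Rumsey inequalities \cite[Lemma 6.2]{GRS22} now bound the second moments of $\|\sigma_j(y)\|_\beta$ and $\|y^\#\|_{2\beta}$ on $[n-1,n]$.
\end{proof}

For solutions $y^1,\dots,y^k$ from time $0$, let $V_n^E:=\Vol(\hat y^1_n,\dots,\hat y^k_n)$. Let $V^*_n$ be the volume of $y^1_{[n]},\dots,y^k_{[n]}$ for $\|\cdot\|_*$, which stands for the norm of $H$, the uniform norm or the $C^\alpha$-norm.

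\begin{lemma}\label{lem:norms}
Almost surely, $V^E_{n+3}\le n^kV^*_n\le n^{2k}V^E_n$ for all large $n$.
\end{lemma}

\begin{proof}
For $\xi\in E_{\theta^n\omega}$ we have
\begin{align}\label{eq:embed}
 \|\xi\|_H\le\sqrt2\,\|\xi\|_*\le c\,(1+\|X\|_{\alpha;[n-1,n]})\|\xi\|.
\end{align}
The second inequality of the lemma follows by Borel--Cantelli. For the first, let $R_n$ be the least number with $\|\sum a_i\hat y^i_{n+3}\|\le R_n\|\sum a_iy^i_{[n]}\|_*$ for all $a\in\R^k$. Choose an $\F_n$-measurable basis of $\R^k$ in which the Gram matrix of the $y^i_{[n]}\in H$ is diagonal with entries $0$ or $1$. Applying Lemma \ref{lem:smooth} to each basis vector gives $\E R_n^2\le ck$. Hence $R_n\le n$ for all large $n$.
\end{proof}

\section{Upper and lower bounds for the growth of volumes}\label{sec:volume}

In this section we show that $\Lambda_k=-\frac k2\log k+O(k)$ under (N1). No constant $c$ depends on $k$.

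\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
For all $k\ge1$, we have $\lambda_k\le-\frac12\log k+c$.
\end{proposition}

\begin{proof}
Let $y$ be the solution from time $0$ whose initial segment is a deterministic unit vector $\eta\in H$. For $0\le s\le t\le1$,
\[
 \E|y_t|^2\le c,\qquad \E|y_t-y_s|^2\le c\Big(t-s+\int_s^t|\eta_{v-1}|^2\,dv\Big).
\]
Let $H_q\subset H$ be the $dq$-dimensional space of segments that are constant on each interval $(-\frac iq,-\frac{i-1}q]$, $1\le i\le q$, and let $H_0=\{0\}$. Comparing $y$ with its values at the right endpoints, we get $\E\dist(y_{[1]},H_q)^2\le c/(q+1)$ for all $q\ge0$.

Now let $y^1,\dots,y^k$ start from orthonormal vectors, and let $s_1\ge\dots\ge s_k$ be the singular values of $\R^k\ni a\mapsto\sum a_iy^i_{[1]}\in H$. The squared Hilbert--Schmidt distance from this map to the maps of rank at most $dq$ is $\sum_{l>dq}s_l^2$. Therefore $\E\sum_{l>dq}s_l^2\le ck/(q+1)$. For $q=\lfloor i/2d\rfloor$, the sum is at least $is_i^2/2$, so that $\E s_i^2\le ck/i^2$. By H\"older's inequality,
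\[
 \E(s_1\cdots s_k)^{2/k}\le\prod_{i=1}^k(\E s_i^2)^{1/k}\le\frac{ck}{(k!)^{2/k}}\le\frac ck .
\]
For arbitrary solutions, orthonormalising at time $n$ gives $\E[(V^H_{n+1})^{2/k}\,|\,\F_n]\le\frac ck(V_n^H)^{2/k}$. By Markov's inequality, Borel--Cantelli and Lemma \ref{lem:norms},
\begin{align}\label{eq:upper}
 \limsup_{n\to\infty}\frac1n\log V^E_n\le\frac k2\log\frac ck\qquad\text{almost surely.}
\end{align}

Assume $\lambda_k>-\infty$ and let $K\ge k$ be the gap with $\lambda_K=\lambda_k$. Almost surely, the bound \eqref{eq:upper} holds for all $K$-tuples of initial conditions from $\Delta_0$. By density, one of these tuples spans a complement of $F_K(\omega)$. Thus $\lambda_k=\lambda_K\le\Lambda_K/K\le\frac12\log(c/k)$.
\end{proof}

\subsection{The lower bound}

We need a small ball estimate which is uniform over all initial segments. Its proof uses a barrier of the kind familiar from the growth lemmas of Krylov and Safonov \cite{KS80}.

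\begin{lemma}\label{lem:small}
Assume \textup{(N1)}. Let $y$ be a solution from time $0$ with deterministic initial segment $\eta$. Let $t\in(0,1]$ and $I:=\int_{-1}^{t-1}|\eta_v|^2\,dv$. Then $\E\log|y_t|^2\ge\log I-c$.
\end{lemma}

\begin{proof}
Assume $I>0$. For $s\le t$, abbreviate $x=y_s$, $f=\eta_{s-1}$, $\sigma_j=A_jx+C_jf$ and $|\sigma|^2=\sum_{j\ge1}|\sigma_j|^2$. By (N1) and Young's inequality, there are $c_0,c_1>0$ such that
\[
 |\sigma|^2\le c_1(|x|^2+|f|^2),\qquad 2\langle x,\sigma_0\rangle+|\sigma|^2\ge c_0|f|^2-c_1|x|^2 .
\]
Set $\kappa:=8c_1$ and $a:=\min(1/2,c_0/\kappa)$. For $\eps>0$, define
\[
 \rho_s:=\eps+\kappa\int_s^t|\eta_{v-1}|^2\,dv,\qquad \Gamma_s:=|y_s|^2+\rho_s,\qquad \Psi_s:=\rho_s^{1-a}/\Gamma_s .
\]
By It\^o's formula, the drift of $\Psi$ divided by $\Psi$ equals
\[
 -\frac{(1-a)\kappa|f|^2}{\rho}+\frac{\kappa|f|^2-2\langle x,\sigma_0\rangle-|\sigma|^2}{\Gamma}+\frac{4\sum_{j\ge1}\langle x,\sigma_j\rangle^2}{\Gamma^2}.
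\]
Since $1/\rho=(1+|x|^2/\rho)/\Gamma$, this is at most
\[
 5c_1+\frac{|f|^2}{\Gamma}\Big(a\kappa-c_0+\big(4c_1-(1-a)\kappa\big)\frac{|x|^2}{\rho}\Big)\le5c_1 .
\]
Hence $\E\Psi_t\le e^{5c_1}\Psi_0\le e^{5c_1}(\kappa I)^{-a}$. On the event $|y_t|^2\le\eps$ we have $\Psi_t\ge\eps^{-a}/2$. It follows that $\P(|y_t|^2\le\eps)\le c(\eps/I)^a$ for all $\eps>0$, and integrating this bound proves the claim.
\end{proof}

\begin{proposition}\label{prop:lower}
Under \textup{(N1)}, we have $\Lambda_k\ge-\frac k2\log k-ck$ for all $k\ge2$.
\end{proposition}

\begin{proof}
Let $\delta:=1/(2k-1)$ and $J_i:=[2i\delta-1,(2i+1)\delta-1]$ for $i\ge0$. The intervals $J_0,\dots,J_{k-1}$ are disjoint subsets of $[-1,0]$. Choose smooth initial paths $\eta^1,\dots,\eta^k$ such that $\eta^a$ equals the first unit vector of $\R^d$ on $J_{a-1}$ and vanishes on the other $k-1$ intervals. With Gubinelli derivative zero, they belong to $E_\omega$ and have deterministic norms. Let $y^a$ be the corresponding solutions, with components $y^{a,l}$, and define the symmetric function
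\[
 v(t_1,\dots,t_k):=\sum_{l_1,\dots,l_k=1}^d\Big(\det\big(y^{a,l_b}_{t_b}\big)_{1\le a,b\le k}\Big)^2 .
\]
Let $h_i\in[-\infty,\infty)$ be the average of $\E\log v$ over $J_i\times\dots\times J_{i+k-1}$. It is well defined because $\E v$ is locally bounded, and $h_0=0$. We claim that
\begin{align}\label{eq:rec}
 h_{i+1}\ge h_i+\log\delta-c .
\end{align}

Let $\tau:=2i\delta$ be the right endpoint of $J_{i+k-1}$. Then
\[
 J_i=[\tau-1,\tau-1+\delta],\qquad J_{i+k}=[\tau+\delta,\tau+2\delta]\subset[\tau,\tau+1].
\]
Fix $t_b\in J_{i+b}$ for $1\le b\le k$. Expanding each determinant with respect to the entries with $b=k$, we obtain
\[
 v(t_1,\dots,t_{k-1},t)=\sum_{\mathbf l}|z^{\mathbf l}_t|^2\qquad\text{for all }t\ge-1,
\]
where $\mathbf l=(l_1,\dots,l_{k-1})$ and $z^{\mathbf l}$ is a linear combination of $y^1,\dots,y^k$. The coefficients are cofactors and are $\F_\tau$-measurable, so each $z^{\mathbf l}$ is a solution from time $\tau$. We apply Jensen's inequality to the convex function $(x_{\mathbf l})\mapsto\log\sum e^{x_{\mathbf l}}$, then Lemma \ref{lem:small}, and then the concavity of the logarithm:
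\begin{align*}
 \E[\log v(t_1,\dots,t_k)\,|\,\F_\tau]
 &\ge\log\sum_{\mathbf l}\exp\E\big[\log|z^{\mathbf l}_{t_k}|^2\,\big|\,\F_\tau\big]\\
 &\ge\log\int_{J_i}v(t_1,\dots,t_{k-1},t)\,dt-c\\
 &\ge\frac1\delta\int_{J_i}\log v(t,t_1,\dots,t_{k-1})\,dt+\log\delta-c .
\end{align*}
Taking expectations and averaging over $t_1,\dots,t_k$ gives \eqref{eq:rec}.

Let $n$ be even and $i=(2k-1)n/2$, so that $J_i,\dots,J_{i+k-1}\subset[n-1,n]$. By the Cauchy--Binet formula, $\frac1{k!}\int_{[n-1,n]^k}v$ is the Gram determinant of the $y^a$ in $L^2([n-1,n],\R^d)$, which is at most $(V^H_n)^2$. Jensen's inequality and \eqref{eq:embed} yield
\[
 h_i\le\log(k!\,\delta^{-k})+2\,\E\log V_n^H\le2\,\E\log D_k(\varphi^n)+O(1)
\]
as $n\to\infty$ with $k$ fixed. Together with \eqref{eq:rec}, this gives $\Lambda_k\ge-\frac{2k-1}4(\log(2k-1)+c)$.
\end{proof}

\section{Past and future coordinates for the Oseledets splitting}\label{sec:coord}

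We now represent the leading part of the cocycle by matrices in two ways, one determined by the future and one by the past. Fix a gap $K$ and let $k$ be the largest gap below $K$. If there is none, put $k=0$, $F_0=E$ and $U_0=\{0\}$. Then $\ell:=K-k$ is the multiplicity of $\lambda_K$. Block matrices refer to the decomposition $\R^K=\R^k\times\R^\ell$.

\begin{lemma}\label{lem:frames}
There are linear surjections $w_\omega\colon E_\omega\to\R^K$ and $u_\omega\colon\R^K\to U_K(\omega)$ such that:
\begin{itemize}
 \item[(i)] $|w_\omega\xi|$ is comparable to $\dist(\xi,F_K(\omega))$, and $\|u_\omega a\|$ to $|a|$, with constants depending only on $K$.
 \item[(ii)] $w_\omega F_k(\omega)=\{0\}\times\R^\ell$ and $u_\omega(\R^k\times\{0\})=U_k(\omega)$.
 \item[(iii)] $wg$ is $\F_{-1}^\infty$-measurable for $g\in\Delta_0$, and the columns of $u$ are $\F_0$-measurable sections.
\end{itemize}
\end{lemma}

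\begin{proof}
Fix $\rho\in(\lambda_{K+1},\lambda_K)$. We claim that for $\xi\in E_\omega$,
\begin{align}
 \dist(\xi,F_K(\omega))&=\lim_{n\to\infty}\ \inf_{\zeta\in E_\omega}\big(\|\xi-\zeta\|+e^{-\rho n}\|\varphi^n_\omega\zeta\|\big),\label{eq:distF}\\
 \dist(\xi,U_K(\omega))&=\lim_{n\to\infty}\ \inf_{\zeta\in E_{\theta^{-n}\omega}}\big(\|\xi-\varphi^n_{\theta^{-n}\omega}\zeta\|+e^{\rho n}\|\zeta\|\big).\label{eq:distU}
\end{align}
Taking $\zeta\in F_K(\omega)$, respectively the preimage of a vector in $U_K(\omega)$, shows that the upper limits are at most the distances. For the converse, let $\zeta_n$ attain the infimum up to $1/n$. Let $\Pi$ denote the projections onto $U_K$ along $F_K$, which commute with the cocycle.

In \eqref{eq:distF}, $\zeta_n$ is bounded and $\|\varphi^n_\omega\zeta_n\|=O(e^{\rho n})$. Hence $\|\varphi^n_\omega\Pi\zeta_n\|=O(e^{\rho n})$ by Theorem \ref{thm:met}(iv). Up to a constant depending on $K$, the least expansion of $\varphi^n_\omega$ on $U_K(\omega)$ is at least $D_K(\varphi^n_\omega|_{U_K})/D_{K-1}(\varphi^n_\omega)=e^{n\lambda_K+o(n)}$. Thus $\Pi\zeta_n\to0$, which proves \eqref{eq:distF}.

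In \eqref{eq:distU}, $\varphi^n_{\theta^{-n}\omega}\zeta_n$ is bounded and $\|\zeta_n\|=O(e^{-\rho n})$. The vectors $\Pi\zeta_n$ are the preimages of a bounded sequence in the finite-dimensional space $U_K(\omega)$, so they are $O(e^{-\rho n})$ as well. The same then holds for $\zeta_n-\Pi\zeta_n\in F_K(\theta^{-n}\omega)$, whose images tend to $0$ by Theorem \ref{thm:met}(iv). This proves \eqref{eq:distU}.

Both infima may be taken over $\Delta_0$. Therefore, for $g\in\Delta_0$, $\dist(g,F_K)$ is $\F_{-1}^\infty$-measurable and $\dist(g,U_K)$ is $\F_0$-measurable. The same applies to $F_k$ and $U_k$. Each of these four spaces $V$ has a dense sequence of sections with the corresponding measurability. Indeed, let $g_0\in\Delta_0$ and let $\eps>0$ be rational. On the event $\dist(g_0,V)<\eps$, let $g_{i+1}$ be the first element of $\Delta_0$ with $\|g_{i+1}-g_i\|<2^{-i}\eps$ and $\dist(g_{i+1},V)<2^{-i-1}\eps$. The limit, extended by $0$ outside the event, is a section of $V$, and these sections are dense.

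Always taking the first suitable member of a dense sequence, choose $e_K,\dots,e_{k+1}\in F_k$ and then $e_k,\dots,e_1\in E$ with
\[
 \|e_i\|<2,\qquad\dist\big(e_i,F_K+\operatorname{span}(e_{i+1},\dots,e_K)\big)>1 .
\]
Let $w_\omega\xi$ be the coordinate vector of $\xi$ modulo $F_K$ in this basis. In the same way, choose the columns $u_1,\dots,u_k\in U_k$ and $u_{k+1},\dots,u_K\in U_K$ with $\|u_i\|<2$ and $\dist(u_i,\operatorname{span}(u_1,\dots,u_{i-1}))>1$. These inequalities give (i), while (ii) and (iii) hold by construction.
\end{proof}

Define $K\times K$ matrices by
\[
 w_{\theta^n\omega}\varphi^n_\omega=M_n(\omega)w_\omega,\qquad \varphi^n_\omega u_\omega=u_{\theta^n\omega}T_n(\omega),\qquad W(\omega):=w_\omega u_\omega .
\]
They are invertible, $M$ and $T$ are cocycles, and
\begin{align}\label{eq:cohom}
 M_n(\omega)W(\omega)=W(\theta^n\omega)T_n(\omega).
\end{align}
The matrix $M_1$ is $\F^\infty_{-1}$-measurable and block lower triangular. The matrix $T_1$ is $\F_1$-measurable and block upper triangular. The lower right blocks of $M_n$ and $T_n$ are thus $\ell\times\ell$ cocycles, which we call $P_n$ and $Q_n$.

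Let $\mathcal O$ be the open set of $G\in GL_K(\R)$ whose upper left block $G_{11}$ is invertible. The Schur complement
\[
 S(G):=G_{22}-G_{21}G_{11}^{-1}G_{12}=\big((G^{-1})_{22}\big)^{-1}
\]
is a submersion from $\mathcal O$ to $GL_\ell(\R)$; for $k=0$ it is the identity. Since $U_k\cap F_k=\{0\}$, the matrices $W$ and $M_nW$ lie in $\mathcal O$. Inverting \eqref{eq:cohom} and comparing lower right blocks gives
\begin{align}\label{eq:schur}
 S(M_nW)=P_n\,S(W)=S(W\circ\theta^n)\,Q_n .
\end{align}

\begin{lemma}\label{lem:matrices}
The functions $\log^+\|M_1^{\pm1}\|$ and $\log^+\|T_1^{\pm1}\|$ are integrable. All Lyapunov exponents of $P$ and of $Q$ equal $\lambda_K$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:frames}(i), $\|M_1\|$ and $\|T_1\|$ are bounded by a multiple of $\|\varphi^1\|$. By Theorem \ref{thm:met}(iii), $\frac1n\log|\det T_n|\to\Lambda_K$. By \eqref{eq:cohom}, the same holds in probability for $M_n$. Since $\Lambda_K$ is finite, Birkhoff's theorem shows that $\log|\det M_1|$ and $\log|\det T_1|$ are integrable. Cramer's rule gives the claim for the inverses.

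The determinant of the upper left block of $T_n$ grows at the rate $\Lambda_k$, so the exponents of $Q$ sum to $\ell\lambda_K$. The exponents of $P$ are at most $\lambda_{k+1}=\lambda_K$, by the definition of $F_k$. By \eqref{eq:schur}, $P$ and $Q$ have the same exponents.
\end{proof}

\section{Non-degeneracy with respect to the noise}\label{sec:nondeg}

We keep the setting of Section \ref{sec:coord}. Our aim is to show that the coordinates of $K$ independent solutions can be moved in every direction by perturbing the Brownian path.

\subsection{The fundamental solution}

For a solution $y$ from time $s\ge0$, define
\[
 [y]:=M_n^{-1}w_{\theta^n\omega}\hat y_n\in\R^K,\qquad n\ge s+3 .
\]
By Theorem \ref{thm:met}(i), this does not depend on the integer $n$. It is linear in $y$, also for random coefficients. By Lemma \ref{lem:smooth}, if $y^\eps$ are solutions from bounded deterministic times $t_\eps\ge0$, then
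\begin{align}\label{eq:cont}
 \|y^\eps_{[t_\eps]}\|_H\to0\ \text{ in probability}\quad\Longrightarrow\quad[y^\eps]\to0\ \text{ in probability.}
\end{align}
Let $\Phi^s$ be the $d\times d$ matrix solution from time $s$ with $\Phi^s_s=\mathrm{Id}$ and $\Phi^s_t=0$ for $t<s$. We set $Z_s:=[\Phi^s]\in\R^{K\times d}$.

\begin{lemma}\label{lem:span}
For each $s\ge0$, the columns of $Z_s,Z_{s+1},Z_{s+2},\dots$ almost surely span $\R^K$.
\end{lemma}

\begin{proof}
Let $y$ be the solution from time $0$ with initial path $g\in\Delta_0$. The vectors $[y]=wg$ obtained in this way span $\R^K$, so it suffices to show that $[y]$ lies in the span of the columns. We reset the present value of $y$ to zero once per unit of time, setting
\[
 y^0:=y-\Phi^sy_s,\qquad y^{p+1}:=y^p-\Phi^{s+p+1}y^p_{s+p+1}.
\]
Then $[y]-[y^p]$ lies in the span. The process $y^{p+1}$ is a solution from time $s+p+1$, vanishes at that time, and agrees with $y^p$ before it. For $f_p(t):=\E[|y^p_{s+p+t}|^2\,|\,\F_0]$ and $t\in[0,1]$, Gronwall's inequality therefore gives $f_{p+1}(t)\le c\int_0^tf_p$. It follows that
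\[
 \E\big[\|y^{p+1}_{[s+p+1]}\|_H^2\,\big|\,\F_0\big]\le\sup f_p\le\frac{c^p}{p!}\sup f_0 .
\]
Take $n=\lceil s\rceil+p+3$. By Lemma \ref{lem:smooth} and Borel--Cantelli, $\|\hat y^p_n\|$ almost surely decays faster than every exponential in $p$. By Lemma \ref{lem:matrices}, $\|M_n^{-1}\|$ grows at most exponentially. Hence $[y^p]\to0$.
\end{proof}

We write $o_{\P}(\sqrt\eps)$ for terms which, after division by $\sqrt\eps$, tend to $0$ in probability as $\eps\downarrow0$.

\begin{lemma}\label{lem:adjoint}
For each $s\ge0$,
\[
 Z_{s+\eps}-Z_s=-\sum_{i=1}^m\big(Z_sA_i\,B^i_{s,s+\eps}+Z_{s+1}C_i\,B^i_{s+1,s+1+\eps}\big)+o_{\P}(\sqrt\eps).
\]
\end{lemma}

\begin{proof}
Let $t=s+\eps$ with $\eps<1$. All $O$-terms below refer to the norm of $L^2(\Omega)$. On $[s,t]$ we have $\Phi^s=\mathrm{Id}+O(\sqrt\eps)$, and so $\Phi^s_t=\mathrm{Id}+\sum_{i\ge1}A_iB^i_{s,t}+O(\eps)$. The process $R:=\Phi^s-\Phi^t\Phi^s_t$ is a solution from time $t$ with $R_t=0$ and $\|R_{[t]}\|_H=O(\sqrt\eps)$. By \eqref{eq:cont}, $Z_s-Z_t\Phi^s_t\to0$. Thus $Z_t\to Z_s$, and likewise $Z_{t+1}\to Z_{s+1}$, in probability.

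On $[t,s+1]$, the delayed term in the equation for $R$ vanishes, so $R=0$ there. For $r\in[s+1,t+1]$,
\[
 R_r=\sum_{i=0}^m\int_{s+1}^r(A_iR_v+C_i\Phi^s_{v-1})\,dB^i_v=\sum_{i=1}^mC_iB^i_{s+1,r}+O(\eps).
\]
Hence the segment of $R-\Phi^{t+1}R_{t+1}$ at time $t+1$ has $H$-norm $O(\eps)$. By \eqref{eq:cont},
\[
 Z_s=Z_t\Phi^s_t+Z_{t+1}R_{t+1}+o_{\P}(\sqrt\eps).
\]
It remains to insert the expansions of $\Phi^s_t$ and $R_{t+1}$.
\end{proof}

\subsection{A H\"ormander type argument}

For the rest of this section, we assume (N2) and (N3). Let $Y$ be a $d\times K$ matrix solution from time $0$ whose initial segments are almost surely linearly independent in $H$.

\begin{lemma}\label{lem:observe}
Almost surely, the only $a\in\R^K$ with $\sigma_j(Y)_s\,a=0$ for all $s\ge2$ and $j\ge1$ is $a=0$.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the space of continuous $x\colon[1,\infty)\to\R^d$ with $\dot x=\sigma_0(x)$ and $\sigma_1(x)=\dots=\sigma_m(x)=0$ on $[2,\infty)$. By (N1), there is a matrix $J$ such that $x_{t-1}=Jx_t$ for all $x\in\mathcal N$ and $t\ge2$. Then $\dot x=(A_0+C_0J)x$ on $[2,\infty)$, so $x$ is smooth on $[1,\infty)$ and determined by $x_2$. Thus $\mathcal N$ is finite-dimensional and invariant under $d/dt$. If it were nonzero, its complexification would contain an eigenfunction of $d/dt$, contrary to (N3).

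Outside one null set, and along a fixed sequence of partitions, the integrals $\int_2^t\sigma_j(Y)\,dB^j$ are limits of Riemann sums, and the sums of products of increments of $Y$ and $B^j$ over $[0,t]$ converge to $\int_0^t\sigma_j(Y)_s\,ds$ for $j\ge1$. By linearity, both facts hold for $y=Ya$, simultaneously for all $a$.

Let $a$ be as in the statement. The first fact gives $y|_{[1,\infty)}\in\mathcal N$, so $y=0$ on $[1,\infty)$. If $y=0$ on $[n,n+1]$ with $n\ge0$, the second fact gives $C_jy_{t-1}=\sigma_j(y)_t=0$ for $j\ge1$ and almost every $t\in[n,n+1]$. By (N1), $y=0$ almost everywhere on $[n-1,n]$. Taking $n=1$ and then $n=0$, we get $y_{[0]}=0$, and hence $a=0$.
\end{proof}

The next proof uses the uniqueness of the martingale part in an expansion, as in probabilistic proofs of H\"ormander's theorem, cf.\ \cite[Chapters 6 and 11]{FH14}. Here the increments of $B$ at the times $s,s+1,s+2,\dots$ act as independent noises.

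\begin{proposition}\label{prop:hormander}
Almost surely, the matrices $Z_s\,\sigma_j(Y)_s$ with rational $s\ge2$ and $1\le j\le m$ span $\R^{K\times K}$.
\end{proposition}

\begin{proof}
Let $\pi$ be the random orthogonal projection of $\R^{K\times K}$ whose kernel is this span. Let $\mathcal C_p$ be the span of the products of $p$ matrices from $C_1,\dots,C_m$, with $\mathcal C_0=\R\,\mathrm{Id}$. We show by induction on $p$ that, almost surely,
\begin{align}\label{eq:ind}
 \pi\big(Z_{s+p}\,C\,\sigma_j(Y)_s\big)=0\qquad\text{for all rational }s\ge2,\ j\ge1,\ C\in\mathcal C_p .
\end{align}
For $p=0$ this is the definition of $\pi$. Assume \eqref{eq:ind} for some $p$, and subtract the identity at $s$ from the one at $s+\eps$, with $\eps$ rational. We use Lemma \ref{lem:adjoint} and the expansion
\[
 Y_{t+\eps}-Y_t=\sum_{i=1}^m\sigma_i(Y)_t\,B^i_{t,t+\eps}+o_{\P}(\sqrt\eps),\qquad t\in\{s-1,s\},
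\]
which holds because $\sigma_i(Y)$ is continuous on $[1,\infty)$. The result is
\begin{align}\label{eq:gauss}
 \sum_{q=-1}^{p+1}\sum_{i=1}^m f_{q,i}\,\eps^{-1/2}B^i_{s+q,s+q+\eps}\to0\qquad\text{in probability,}
\end{align}
where the random matrices $f_{q,i}$ do not depend on $\eps$, and $f_{p+1,i}=-\pi(Z_{s+p+1}C_iC\sigma_j(Y)_s)$.

Every random variable is a limit in probability of variables which depend only on increments of $B$ at a positive distance from the points $s+q$. Therefore the left side of \eqref{eq:gauss} converges in law to $\sum f_{q,i}\chi_{q,i}$, where the $\chi_{q,i}$ are independent standard normal variables, independent of the $f_{q,i}$. This sum can vanish almost surely only if all $f_{q,i}$ do. This proves \eqref{eq:ind} for $p+1$.

If $\mathcal C_p=\R^{d\times d}$ and $p\ge1$, then $\mathcal C_{p+1}$ contains $C_i\mathcal C_{p-1}$ for every $i\ge1$, and so it contains $\mathcal C_p$. By (N2), the identity \eqref{eq:ind} thus holds for all $p\ge L$ and all matrices $C$. Take $C$ of rank one. We see that $\pi(ab^\top)=0$ whenever $a$ is a column of some $Z_{s+p}$ with $p\ge L$ and $b^\top$ is a row of $\sigma_j(Y)_s$. By Lemma \ref{lem:span}, this extends to all $a\in\R^K$. By Lemma \ref{lem:observe} and continuity in $s$, the vectors $b$ span $\R^K$ as $s$ and $j$ vary. Hence $\pi=0$.
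\end{proof}

\subsection{Perturbations of the Brownian path}

For $s\ge2$, $1\le j\le m$ and $\eps\in(0,1)$, let $\tau_\eps\colon\Omega\to\Omega$ add the function $t\mapsto\min((t-s)^+,\eps)$ to $B^j$. This function has Cameron--Martin norm $\sqrt\eps$. So the law of $\tau_\eps$ is equivalent to $\P$ and converges to $\P$ in total variation. Approximation by continuous functionals then shows that $\zeta\circ\tau_\eps\to\zeta$ in probability for every random variable $\zeta$. If the limit exists in probability, we set
\[
 \partial^j_s\zeta:=\lim_{\eps\downarrow0}\eps^{-1}(\zeta\circ\tau_\eps-\zeta).
\]
For an integer $N\ge6$, let $G_N:=w_{\theta^N\omega}\hat Y_N=M_N[Y]$.

\begin{proposition}\label{prop:derivative}
For $2\le s\le N-4$, we have $\partial^j_sG_N=M_NZ_s\sigma_j(Y)_s$. Let $\Omega_N$ be the event that these derivatives, with rational $s$ and $1\le j\le m$, span $\R^{K\times K}$. Then $\P(\Omega_N)\to1$. Moreover, $[Y]$ is almost surely invertible.
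\end{proposition}

\begin{proof}
By Girsanov's theorem, $Y^\eps:=Y\circ\tau_\eps$ solves \eqref{eq:sdde} with the additional drift $\sigma_j(Y^\eps)$ on $[s,s+\eps]$. The process $R:=\eps^{-1}(Y^\eps-Y)-\Phi^s\sigma_j(Y)_s$ vanishes before $s$ and is a solution from time $s+\eps$. For $t\in[s,s+\eps]$,
\[
 R_t=\sum_{i=0}^m\int_s^tA_iR_v\,dB^i_v+\frac1\eps\int_s^t\sigma_j(Y^\eps)_v\,dv-\sigma_j(Y)_s .
\]
Condition on $\F_s$. Then $\sigma_j(Y^\eps)_v\to\sigma_j(Y)_s$ in $L^2$, uniformly in $v\in[s,s+\eps]$. Hence $R$ is bounded in $L^2$ on this interval and $R_{s+\eps}\to0$ in $L^2$. So $\|R_{[s+\eps]}\|_H\to0$, and by \eqref{eq:cont} also $[R]\to0$, in probability.

The map $\tau_\eps$ does not change the increments of $B$ after time $N-1$. It therefore leaves the space $E_{\theta^N\omega}$ unchanged and, by Lemma \ref{lem:frames}(iii), almost surely also the map $w_{\theta^N\omega}$. Thus $G_N\circ\tau_\eps=w_{\theta^N\omega}\hat Y^\eps_N=M_N[Y^\eps]$, and the formula for the derivative follows. Proposition \ref{prop:hormander} gives $\P(\Omega_N)\to1$.

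Let $f$ be a nonzero polynomial on $\R^{K\times K}$ and let $\mathcal A:=\{f(G_N)=0\}$. Since $\P(\mathcal A\setminus\tau_\eps^{-1}\mathcal A)\to0$, the derivative $\partial^j_sf(G_N)=\langle\nabla f(G_N),\partial^j_sG_N\rangle$ vanishes almost surely on $\mathcal A$. Hence $\nabla f(G_N)=0$ almost surely on $\mathcal A\cap\Omega_N$. By induction on the degree of $f$, we get $\P(\mathcal A\cap\Omega_N)=0$. Now take $f=\det$ and let $N\to\infty$.
\end{proof}

\section{Asymptotics and simplicity of the Lyapunov spectrum}\label{sec:main}

The last ingredient is the invariance principle of \cite{Led86}, which we state in the form given in the introduction of \cite{AV10}.

\begin{theorem}[Ledrappier]\label{thm:ledrappier}
Let $\vartheta$ be an invertible ergodic measure preserving map of a Lebesgue space $(\Omega,\F,\P)$. Let $\mathcal G\subset\F$ be a complete $\sigma$-algebra with $\vartheta^{-1}\mathcal G\subset\mathcal G$ whose iterates generate $\F$. Let $P\colon\Omega\to GL_\ell(\R)$ be $\mathcal G$-measurable with $\log^+\|P^{\pm1}\|\in L^1$, and assume that all Lyapunov exponents of its cocycle are equal. Then every random probability measure $\nu$ on the projective space of $\R^\ell$ which satisfies $P(\omega)\nu_\omega=\nu_{\vartheta\omega}$ almost surely is $\mathcal G$-measurable.
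\end{theorem}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $(\lambda_k)_{k\ge1}$ be the Lyapunov exponents of \eqref{eq:sdde}, counted with multiplicity. There is a constant $c$, depending only on the coefficients, such that the following holds.
\begin{itemize}
 \item[(i)] For all $k\ge1$, $\lambda_k\le-\frac12\log k+c$.
 \item[(ii)] Under \textup{(N1)}, $|\lambda_k+\frac12\log k|\le c$ for all $k\ge1$.
 \item[(iii)] Under \textup{(N2)} and \textup{(N3)}, $\lambda_k>\lambda_{k+1}$ for all $k\ge1$.
 \item[(iv)] Assume \textup{(N2)} and \textup{(N3)}. Let $y^1,\dots,y^k$ be solutions whose initial segments are deterministic, or $\F_0$-measurable, and almost surely linearly independent in $H$. Then
 \[
  \lim_{n\to\infty}\frac1n\log\Vol\big(y^1_{[n]},\dots,y^k_{[n]}\big)=\lambda_1+\dots+\lambda_k\qquad\text{almost surely.}
 \]
 The volume may be taken in $H$, in the uniform norm, in $C^\alpha$ or in $E_{\theta^n\omega}$.
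\end{itemize}
\end{theorem}

\begin{proof}
Part (i) is Proposition \ref{prop:upper}. Summing it gives $\Lambda_k\le-\frac k2\log k+ck$. Since the exponents are nonincreasing, Proposition \ref{prop:lower} yields
\[
 k\lambda_k\ge\Lambda_{2k}-\Lambda_k\ge-k\log(2k)+\tfrac k2\log k-ck,
\]
which proves (ii).

We turn to (iii). By (ii), every exponent equals $\lambda_K$ for some gap $K$. We use the notation of Section \ref{sec:coord} and suppose that the multiplicity $\ell$ is at least $2$. Projective space is compact, so there is a random probability measure $\nu^-$ on it with $Q_1(\omega)\nu^-_\omega=\nu^-_{\theta\omega}$, cf.\ \cite[Sections 1.4 and 1.5]{Arn98}. By \eqref{eq:schur}, the measure $\nu^+:=S(W)\nu^-$ satisfies $P_1(\omega)\nu^+_\omega=\nu^+_{\theta\omega}$.

By Lemma \ref{lem:matrices}, we may apply Theorem \ref{thm:ledrappier} twice. With $\vartheta=\theta$ and the generator $P_1$, it shows that $\nu^+$ is $\F^\infty_{-1}$-measurable. With $\vartheta=\theta^{-1}$ and the generator $Q_1(\theta^{-1}\omega)^{-1}$, it shows that $\nu^-$ is $\F_0$-measurable.

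Let $Y$ be the solution from time $0$ whose initial paths are the columns of $u$. These paths are linearly independent in $H$. Otherwise, on an event of positive probability, there would be an $\F_0$-measurable $a\ne0$ with $Ya=0$, and hence $T_3a=0$. So Proposition \ref{prop:derivative} applies, and $G_N=M_NW$. By \eqref{eq:schur}, almost surely
\[
 G_N(\omega)\in\mathcal M(\omega):=\big\{G\in\mathcal O:\ S(G)\nu^-_\omega=\nu^+_{\theta^N\omega}\big\}.
\]

The stabiliser of $\nu^-_\omega$ is a closed subgroup of $GL_\ell(\R)$. It has positive codimension, since otherwise $\nu^-_\omega$ would be invariant under both $SO(\ell)$ and $\operatorname{diag}(2,1,\dots,1)$, which is impossible for $\ell\ge2$. The set $\mathcal M(\omega)$ is the preimage of a coset of this group under the submersion $S$. It is therefore an embedded submanifold of positive codimension.

For $2\le s\le N-4$, the map $\tau_\eps$ almost surely changes neither $\nu^-_\omega$ nor $\nu^+_{\theta^N\omega}$, because these are measurable with respect to $\F_0$ and $\F_{N-1}^\infty$. Hence $G_N(\tau_\eps\omega)\in\mathcal M(\omega)$ almost surely. Along a sequence $\eps\to0$, the difference quotients converge almost surely, so $\partial^j_sG_N$ is tangent to $\mathcal M(\omega)$ at $G_N$. This holds simultaneously for all $j$ and all rational $s$. Thus $\P(\Omega_N)=0$ for every $N$, which contradicts Proposition \ref{prop:derivative}. This proves (iii).

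In (iv), $k$ is a gap by (iii). Proposition \ref{prop:derivative} with $K=k$ and $Y=(y^1,\dots,y^k)$ shows that $\hat y^1_3,\dots,\hat y^k_3$ almost surely span a complement of $F_k(\theta^3\omega)$. Theorem \ref{thm:met}(iii) gives the limit in $E_{\theta^n\omega}$, and Lemma \ref{lem:norms} gives it in the other norms.
\end{proof}

\begin{remark}
\begin{enumerate}
 \item Under (N1), the number of exponents above $-\rho$ lies between two positive multiples of $e^{2\rho}$ for large $\rho$. This is the sense in which (ii) is a Weyl law. We do not know whether $\lambda_k+\frac12\log k$ converges, and we do not claim that (N1) is necessary.
 \item The theorem covers both cases of \cite[Corollary 5.2]{GRS22}, where there is no drift and $X=B$ carries its It\^o or its Stratonovich lift. The first case is \eqref{eq:sdde} with $A_0=C_0=0$. The second is \eqref{eq:sdde} with $A_0=\frac12\sum_{j\ge1}A_j^2$ and $C_0=\frac12\sum_{j\ge1}A_jC_j$. The only change in the proofs is that the drift becomes part of the remainder in Lemma \ref{lem:smooth}.
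\end{enumerate}
\end{remark}

\section{Examples}\label{sec:examples}

For \eqref{eq:example}, we have $d=m=1$ and $C_1=1$, and all other coefficients vanish. Conditions (N2) and (N3) hold, so Theorem \ref{thm:main} proves the conjecture of \cite[Remark 6.3]{GRS22}, for all initial conditions in $M_2=H$.

\begin{corollary}
The Lyapunov exponents of $dy_t=y_{t-1}\,dB_t$ are finite and simple, and $\lambda_k=-\frac12\log k+O(1)$. For all linearly independent $\eta^1,\dots,\eta^k\in M_2$, the corresponding solutions satisfy
\[
 \lim_{n\to\infty}\frac1n\log\big\|y^1_{[n]}\wedge\dots\wedge y^k_{[n]}\big\|_{M_2}=\Lambda_k\qquad\text{almost surely.}
\]
\end{corollary}

In particular, the angle between the lines spanned by two independent solutions tends to zero at the exact exponential rate $\lambda_2-\lambda_1<0$.

\begin{example}
Let $m\ge2$ and let $d$ be arbitrary. If $C_1$ is a cyclic permutation of the coordinates and $C_2$ is the projection onto the first coordinate, then the products $C_1^aC_2^{2d-1-a-b}C_1^b$ with $0\le a,b<d$ run through all matrix units. So (N2) holds outside a proper algebraic set of coefficients. Condition (N3) holds whenever the polynomials $\det(A_1+\zeta C_1)$ and $\det(A_2+\zeta C_2)$ have no common root, which is again true outside a proper algebraic set. All conclusions of Theorem \ref{thm:main} therefore hold for an open set of coefficients of full Lebesgue measure.
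\end{example}

\begin{example}
None of the three conditions can simply be omitted. If all $C_j$ vanish, the cocycle has rank at most $d$ and $\lambda_{d+1}=-\infty$. Two copies of \eqref{eq:example} driven by the same Brownian motion satisfy (N1) and (N3), but every exponent is double. Finally, let $d\ge2$, let (N2) hold, and put $A_j=-C_j$ for all $j\ge0$. Then every constant path is a solution, so $0$ is an exponent of multiplicity at least $d$.
\end{example}

\end{document}
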